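# A short proof of the characterisation of multiparameter CCR flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sundar proved that an $E_0$-semigroup over a closed convex cone is cocycle conjugate to a CCR flow if and only if it is decomposable and has a unit. His proof rests on Arveson's one-parameter theory of path spaces and decomposable product systems. We give a short, self-contained proof that quotes none of that theory. The main step is that the adjoint of the natural embedding into Fock space sends exponential vectors to decomposable vectors, which forces the embedding to be onto.

## 1. Introduction

### Definitions

Let $P\subset\mathbb R^d$ be a closed convex cone with $P-P=\mathbb R^d$ and $P\cap-P=\{0\}$. Write $y\le x$ if $x-y\in P$. The order intervals $[0,x]$ are convex. Every bounded subset of $P$ lies in $[0,a]$ when $a$ is a large multiple of an interior point, so continuity on $P$ can be checked on order intervals. Inner products are linear in the first variable.

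Let $H$ be a separable infinite-dimensional Hilbert space. An *$E_0$-semigroup* is a semigroup $(\alpha_x)_{x\in P}$ of unital normal $*$-endomorphisms of $B(H)$ such that each map $x\mapsto\alpha_x(A)$ is weakly continuous. A second one, $\beta$, is *cocycle conjugate* to $\alpha$ if, after a unitary identification of the Hilbert spaces, $\beta_x=U_x\alpha_x(\cdot)U_x^*$ for a strongly continuous family of unitaries with $U_{x+y}=U_x\alpha_x(U_y)$.

The *product system* of $\alpha$ consists of the separable Hilbert spaces
$$E(x)=\{T\in B(H):\alpha_x(A)T=TA\text{ for all }A\},\qquad \langle S,T\rangle1=T^*S.$$
The maps $S\otimes T\mapsto ST$ and $T\otimes h\mapsto Th$ are unitaries $E(x)\otimes E(y)\to E(x+y)$ and $E(x)\otimes H\to H$. We treat the first as an identification. Fix $h_0\in H$ of norm one, so that $\langle S,T\rangle=\langle Sh_0,Th_0\rangle$.

A nonzero $u\in E(x)$ is *decomposable* if for every $y\in[0,x]$ it is a product $vw$ with $v\in E(y)$ and $w\in E(x-y)$. Let $D(x)$ be the set of these vectors. As in [S1], $\alpha$ is *decomposable* if, for all $x,y\in P$:

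- **(D1)** $D(x)D(y)\subset D(x+y)$;
- **(D2)** $D(x)$ is total in $E(x)$.

A *unit* is a weakly measurable semigroup of nonzero operators $e_x\in E(x)$. Dividing by the multiplicative function $\|e_x\|$, we always take the $e_x$ to be isometries. Given a unit, put
$$N(x)=\{u\in D(x):\langle u,e_x\rangle=1\}.$$

An *isometric representation* is a strongly continuous semigroup of isometries $(V_x)_{x\in P}$ on a separable Hilbert space $K\ne0$. It is *pure* if $\bigcap_xV_xK=0$. Let $\Gamma(K)$ be the symmetric Fock space, with exponential vectors $\varepsilon(\xi)$. Identify $\Gamma(\ker V_x^*)\otimes\Gamma(K)$ with $\Gamma(K)$ by $\varepsilon(\xi)\otimes\varepsilon(\eta)\mapsto\varepsilon(\xi+V_x\eta)$. The *CCR flow* of $V$ is $\alpha^V_x(A)=1\otimes A$.

Thus the fibre $F(x)$ of the product system of $\alpha^V$ is the closed span of the operators
$$\varepsilon_x(\xi):\varepsilon(\eta)\mapsto\varepsilon(\xi+V_x\eta),\qquad\xi\in\ker V_x^*.$$
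They satisfy
$$\langle\varepsilon_x(\xi),\varepsilon_x(\eta)\rangle=\exp\langle\xi,\eta\rangle,\qquad \varepsilon_x(\xi)\varepsilon_y(\eta)=\varepsilon_{x+y}(\xi+V_x\eta).\tag{1}$$
In particular $f_x=\varepsilon_x(0)$ is a unit, and
$$\varepsilon_x(\xi)=\varepsilon_y(\xi-V_yV_y^*\xi)\,\varepsilon_{x-y}(V_y^*\xi)\qquad(0\le y\le x).\tag{2}$$

### The theorem

**Theorem** (Sundar [S1, Proposition 3.2 and Theorem 4.4]). *An $E_0$-semigroup over $P$ is cocycle conjugate to a CCR flow if and only if it is decomposable and has a unit.*

*More precisely, let $\alpha$ be decomposable with unit $e$. There are an isometric representation $V$ and bijections $\ell:N(x)\to\ker V_x^*$, $x\in P$, such that $u\mapsto\varepsilon_x(\ell u)$ extends to an isomorphism of product systems $E\to F$. The representation $V$ is pure unless every $\alpha_x$ is an automorphism.*

### Earlier work

The ancestor of this result is the theorem of Araki and Woods [AW] on factorizable vectors. For $P=[0,\infty)$ it is due to Arveson [A1], [A2, Chapters 5–6], who also showed that a unit then exists automatically. Other one-parameter approaches use random sets (Liebscher [L]) or exponentials of additive vectors (Tsirelson [T], Arjunan [Ar]).

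For cones, the only proof I know is Sundar's. Namitha and Sundar [NS] extended it to a structure theorem without units, taking the construction of $V$ in [S1] as input. Srinivasan [Sr] gave a short proof of a different result of [S1], that $\alpha^V$ determines a pure $V$.

### What is new

The contribution is the proof. It replaces the three long parts of the known argument.

| Step | In [S1] | Here |
|---|---|---|
| Inner products of decomposable vectors are continuous and nonzero | Arveson's theorems [A2, Chapter 6], then polyhedral subcones, subsequence arguments and Dini's theorem | Right factors are given by the formula $e_y^*u$; one compactness argument gives non-vanishing (Lemmas 2 and 3) |
| The embedding in Fock space is onto | Referred to Arveson's path-space arguments [A2, Chapter 5] | Its adjoint supplies a preimage of each exponential vector (§4, Step 3) |
| The isomorphism is measurable and gives a cocycle | Measurable coherent sections, [A2, §6.6], and the correspondence between semigroups and product systems | The identity $U_x=f_{a-x}^*U_ae_{a-x}$ (§4, Step 4) |

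Sections 2–5 contain the whole proof. Beyond the facts recalled above, they use only general functional analysis.

Several ideas are retained and proved here in full. The logarithmic kernel, its approximation by sums over partitions, the construction of $V$ from it, and the definition of $U_x$ are Arveson's. The argument of §5 is Sundar's [S1, Proposition 2.2]. The projections in Lemma 2 are those used in [L]. Adjoints of morphisms occur in [S1, §6] for another purpose.

Section 6, which the theorem does not need, gives two by-products. One is a short proof of the main technical theorem of [S1], extended to the whole closed cone. The other is that (D1) follows from (D2) when there is a unit.

## 2. Automatic continuity

The following lemma is classical for one parameter; for cones compare [MS1, MS2].

**Lemma 1.**

(a) *For $\rho\in B(H)_*$, the map $x\mapsto\rho\circ\alpha_x$ is norm continuous on $P$.*

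(b) *If $(s_x)_{x\in P}$ is a weakly measurable semigroup of isometries on a separable Hilbert space, then $s_x$ and $s_x^*$ are strongly continuous in $x$.*

*Proof.* The spaces involved are separable, so weakly measurable maps into them are strongly measurable.

(a) The functionals with norm continuous orbit form a norm closed, hence weakly closed, subspace. For a probability density $\phi$ on $\mathbb R^d$ supported in $P$, this subspace contains $\rho_\phi=\int_P\phi(y)\,\rho\circ\alpha_y\,dy$, because
$$\|\rho_\phi\circ\alpha_x-\rho_\phi\circ\alpha_{x'}\|\le\|\rho\|\,\|\phi(\cdot-x)-\phi(\cdot-x')\|_1.$$
As the support of $\phi$ shrinks to $0$, $\rho_\phi\to\rho$ weakly.

(b) For a ball $B\subset P$ and a vector $h$,
$$|B|\,\|s_xh-s_{x'}h\|=\int_B\|s_{y+x}h-s_{y+x'}h\|\,dy.$$
This tends to $0$ as $x'\to x$, by continuity of translation in $L^1$. Finally, $s_x^*=s_a^*s_{a-x}$ for $x\in[0,a]$. ∎

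## 3. The logarithm

In this section we assume only that $\alpha$ has a unit $e$.

*Factors of a decomposable vector are decomposable.* Indeed, let $u=vw\in D(y+z)$ with $v\in E(y)$ and $w\in E(z)$. For $r\in[0,y]$, the vector $u$ is an elementary tensor in $E(r)\otimes\big(E(y-r)\otimes E(z)\big)$. Applying $\langle\cdot,w\rangle$ to the last leg shows that $v$ is an elementary tensor in $E(r)\otimes E(y-r)$. The argument for $w$ is symmetric.

The factors of a nonzero elementary tensor are unique up to scalars. So for $y\in[0,x]$, each $u\in N(x)$ has a unique factorisation
$$u=u'u'',\qquad u'\in N(y),\quad u''\in N(x-y).$$
Since $e_y^*u'=\langle u',e_y\rangle1=1$, the right factor is
$$u''=e_y^*u.\tag{3}$$

**Lemma 2.** *Let $u\in D(x)$. For each $n$, write $u=u_1\cdots u_n$ with $u_j\in D(x/n)$. Then*
$$\min_{1\le j\le n}\frac{|\langle u_j,e_{x/n}\rangle|}{\|u_j\|}\longrightarrow1\qquad(n\to\infty).$$
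*In particular $\langle u,e_x\rangle=\prod_j\langle u_j,e_{x/n}\rangle\neq0$, so $u$ is a multiple of an element of $N(x)$.*

*Proof.* We may assume $\|u\|=\|u_j\|=1$. Put $\rho(A)=\langle Auh_0,uh_0\rangle$ and $p_n=e_{x/n}e_{x/n}^*$. Then
$$\alpha_{(j-1)x/n}(p_n)\,u=u_1\cdots u_{j-1}(p_nu_j)u_{j+1}\cdots u_n,\qquad p_nu_j=\langle u_j,e_{x/n}\rangle e_{x/n}.$$
Hence
$$|\langle u_j,e_{x/n}\rangle|^2=(\rho\circ\alpha_{(j-1)x/n})(p_n).$$
By Lemma 1, the projections $p_n$ tend to $1$ strongly, hence weak\*, and $\{\rho\circ\alpha_{tx}:0\le t\le1\}$ is norm compact. A bounded weak\* convergent sequence converges uniformly on norm compact subsets of the predual. So the right side tends to $1$ uniformly in $j$. ∎

**Lemma 3.** *For $u,v\in N(x)$ there is a unique continuous function $\lambda_{u,v}:[0,x]\to\mathbb C$ with*
$$\exp\lambda_{u,v}(y)=\langle e_y^*u,e_y^*v\rangle,\qquad\lambda_{u,v}(x)=0.$$
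*The kernel $L(u,v)=\lambda_{u,v}(0)$ has the following properties.*

(a) $\exp L(u,v)=\langle u,v\rangle$ *and* $L(u,e_x)=0$.

(b) *If $u=u'u''$ and $v=v'v''$ are the factorisations at $y\in[0,x]$, then $L(u,v)=L(u',v')+L(u'',v'')$.*

(c) *$L$ is positive definite on $N(x)$.*

*Proof.* Write $u=u_1\cdots u_n$ and $v=v_1\cdots v_n$ with factors in $N(x/n)$, and put
$$z_j=\langle u_j-e_{x/n},\,v_j-e_{x/n}\rangle=\langle u_j,v_j\rangle-1.$$
The numbers $\|u_j-e_{x/n}\|^2=\|u_j\|^2-1$ tend to $0$ uniformly in $j$, by Lemma 2. Their sum is at most $\prod_j\|u_j\|^2=\|u\|^2$. The same holds for $v$, so Cauchy–Schwarz gives
$$\max_j|z_j|\to0,\qquad\sum_j|z_j|\le\|u\|\,\|v\|.\tag{4}$$
In particular $\langle u,v\rangle=\prod_j(1+z_j)\ne0$.

By (3) this also applies to $e_y^*u$ and $e_y^*v$. Thus $y\mapsto\langle e_y^*uh_0,e_y^*vh_0\rangle$ has no zero on the convex set $[0,x]$. It is continuous by Lemma 1(b) and equals $1$ at $x$. This gives existence and uniqueness of $\lambda=\lambda_{u,v}$. For $v=e_x$ the function is identically $1$, so (a) holds.

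(b) We have $e_r^*u=(e_r^*u')u''$ for $r\in[0,y]$, and $e_{y+r}^*u=e_r^*u''$ for $r\in[0,x-y]$, and likewise for $v$. By uniqueness,
$$\lambda_{u',v'}(r)=\lambda(r)-\lambda(y),\qquad\lambda_{u'',v''}(r)=\lambda(y+r).$$
Put $r=0$ and add.

(c) The increments $\delta_j=\lambda((j-1)x/n)-\lambda(jx/n)$ sum to $L(u,v)$. They satisfy $\exp\delta_j=1+z_j$, because $e_{jx/n}^*u=u_{j+1}\cdots u_n$ and likewise for $v$. They tend to $0$ uniformly in $j$, by continuity of $\lambda$. So for large $n$, $\delta_j$ is the principal logarithm of $1+z_j$, and $|\delta_j-z_j|\le|z_j|^2$. By (4),
$$L(u,v)=\lim_{n\to\infty}\sum_{j=1}^n\langle u_j-e_{x/n},\,v_j-e_{x/n}\rangle.$$
This is a pointwise limit of positive definite kernels. ∎

## 4. A decomposable semigroup with a unit is a CCR flow

Assume that $\alpha$ is decomposable and has a unit $e$.

### Step 1. The isometric representation

By (D1), the disjoint union $N=\bigsqcup_xN(x)$ is a semigroup with identity $e_0=1$. For $u\in N(x)$ and $v\in N(y)$, put
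$$L(u,v)=L(ue_{a-x},ve_{a-y}),\qquad a\ge x,y.$$
By Lemma 3(a,b) this does not change when $a$ increases, so it is independent of $a$. By Lemma 3(c) it is a positive definite kernel on $N$. Hence there are a Hilbert space $K$ and a map $\ell:N\to K$ with total range such that $\langle\ell u,\ell v\rangle=L(u,v)$. Note that $\ell(e_x)=0$ and $\ell(ue_y)=\ell(u)$.

Let $K_x$ be the closed span of $\ell(N(x))$. Every vector $\ell(w)=\ell(we_x)$ can be written as $\ell(uv)$ with $u\in N(x)$ and $v\in N$. By Lemma 3(b), the assignment
$$\ell(uv)\mapsto\ell u\oplus\ell v\qquad(u\in N(x),\ v\in N)$$
preserves inner products. It sends $\ell u$ to $\ell u\oplus0$ and $\ell(e_xv)$ to $0\oplus\ell v$, so it extends to a unitary $W_x:K\to K_x\oplus K$. Therefore $V_x\eta=W_x^*(0\oplus\eta)$ defines an isometry with
$$\ker V_x^*=K_x,\qquad\ell(uv)=\ell u+V_x\ell v\qquad(u\in N(x),\ v\in N).\tag{5}$$
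Since $V_x\ell v=\ell(e_xv)$, the $V_x$ form a semigroup. It is pure because $\bigcup_xK_x$ is total.

For $u,v$ in the same $N(x)$, Lemma 3(a) gives
$$\exp\|\ell u-\ell v\|^2=\frac{\|u\|^2\|v\|^2}{|\langle u,v\rangle|^2},$$
so $\ell$ is continuous on each $N(x)$. Thus $K$ is separable, since $\ell(N)=\bigcup_n\ell(N(na))$ for an interior point $a$. Also $V$ is strongly continuous: for $x\in[0,a]$ we have $V_x\ell v=\ell(e_xve_{a-x})$, and $e_xve_{a-x}$ moves continuously in a single fibre by Lemma 1(b).

If $K=0$, replace $K$ by $\mathbb C$ and $V_x$ by $1$, so that $\Gamma(K)$ is infinite-dimensional. This loses purity but keeps (5).

### Step 2. The embedding

Let $F$ be the product system of $\alpha^V$. By (D2) and Lemma 2, $N(x)$ is total in $E(x)$. By (1) and Lemma 3(a), there is therefore an isometry
$$J_x:E(x)\to F(x),\qquad J_xu=\varepsilon_x(\ell u)\quad(u\in N(x)).$$
By (1) and (5), $J_{x+y}(ST)=J_x(S)J_y(T)$. That is, $J_{x+y}=J_x\otimes J_y$, and hence also
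$$J_{x+y}^*=J_x^*\otimes J_y^*.\tag{6}$$

In the exceptional case at the end of Step 1, each $F(x)$ is one-dimensional. Then so is each $E(x)$, and every $\alpha_x$ is an automorphism.

### Step 3. The embedding is onto

For $\xi\in K_x$, put $w_x(\xi)=J_x^*\varepsilon_x(\xi)$. Then
$$\langle w_x(\xi),v\rangle=\exp\langle\xi,\ell v\rangle\qquad(v\in N(x)),\tag{7}$$
and in particular $\langle w_x(\xi),e_x\rangle=1$. Fix $w=w_x(\xi)$. By (2) and (6),
$$w=w_y(\xi-V_yV_y^*\xi)\,w_{x-y}(V_y^*\xi)\qquad(0\le y\le x).$$
So $w\in N(x)$ and $e_y^*w=w_{x-y}(V_y^*\xi)$.

Let $v\in N(x)$. By (3) and (5), $\ell(e_y^*v)=V_y^*\ell v$. Hence (7), applied at $x-y$, gives
$$\langle e_y^*w,e_y^*v\rangle=\exp\langle V_y^*\xi,V_y^*\ell v\rangle.$$
The exponent is continuous in $y$ and vanishes at $y=x$, so it equals $\lambda_{w,v}(y)$. At $y=0$ this reads $\langle\ell w,\ell v\rangle=\langle\xi,\ell v\rangle$. The vectors $\ell v$ are total in $K_x$, so
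$$\ell w=\xi,\qquad J_xw=\varepsilon_x(\xi).$$
Thus $J_x$ is unitary and $\ell:N(x)\to K_x$ is onto. This map is also injective, because $J_x$ is.

### Step 4. The cocycle

Identify $\Gamma(K)$ with $H$ by any unitary. Since $E(x)\otimes H\cong H\cong F(x)\otimes H$, there is a unitary $U_x$ on $H$ with
$$U_xT=J_x(T)\qquad(T\in E(x)).$$
For $T\in E(x)$, $S\in E(y)$, $A\in B(H)$ and $a\ge x$, we have
$$\begin{aligned}
U_x\alpha_x(A)T&=J_x(T)A=\alpha_x^V(A)U_xT,\\
U_x\alpha_x(U_y)TS&=J_x(T)J_y(S)=U_{x+y}TS,\\
U_ae_{a-x}T&=f_{a-x}J_x(T)=f_{a-x}U_xT.
\end{aligned}$$
The ranges of the operators $T$ are together total in $H$, and so are those of the products $TS$. Therefore
$$\alpha^V_x=U_x\alpha_x(\cdot)U_x^*,\qquad U_{x+y}=U_x\alpha_x(U_y),\qquad U_x=f_{a-x}^*U_ae_{a-x}.$$
By Lemma 1(b), the last formula shows that $U$ is strongly continuous on each $[0,a]$, hence on $P$. So $\alpha$ is cocycle conjugate to $\alpha^V$.

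The map $J$ is $(x,T)\mapsto(x,U_xT)$, so it is Borel with Borel inverse. It is thus an isomorphism of product systems in the measurable sense. ∎

## 5. A CCR flow is decomposable and has a unit

A cocycle $U$ induces multiplicative unitaries $T\mapsto U_xT$ between the product systems, and these preserve units and decomposable vectors. So it suffices to treat $\alpha^V$ itself.

We apply §3 to $\alpha^V$ and its unit $f$. By (1) and (2), $\varepsilon_x(\xi)\in N(x)$ and
$$\langle f_y^*\varepsilon_x(\xi),f_y^*\varepsilon_x(\eta)\rangle=\exp\langle V_y^*\xi,V_y^*\eta\rangle.$$
Hence $L(\varepsilon_x(\xi),\varepsilon_x(\eta))=\langle\xi,\eta\rangle$.

By Lemma 3(c), we can write $L(u,v)=\langle k(u),k(v)\rangle$ for a map $k$ from $N(x)$ to a Hilbert space. The map $I:\eta\mapsto k(\varepsilon_x(\eta))$ preserves inner products, so it is a linear isometry on $\ker V_x^*$. Given $u\in N(x)$, put $\xi=I^*k(u)$. Then for all $\eta\in\ker V_x^*$,
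$$\langle u,\varepsilon_x(\eta)\rangle=\exp\langle k(u),I\eta\rangle=\langle\varepsilon_x(\xi),\varepsilon_x(\eta)\rangle,$$
so $u=\varepsilon_x(\xi)$. With Lemma 2 this gives
$$D(x)=\{c\,\varepsilon_x(\xi):c\ne0,\ \xi\in\ker V_x^*\}.$$
These sets are total, and (1) gives (D1). The theorem is proved. ∎

## 6. Complements

**Agreement with Sundar's isomorphism.** For $u,v\in N(x)$, Sundar's $L^e(x,u,v)$ is the value at $t=1$ of the continuous logarithm, vanishing at $t=0$, of the inner product of the left factors of $u$ and $v$ in $N(tx)$. By the proof of Lemma 3(b), that logarithm is $\lambda_{u,v}(0)-\lambda_{u,v}(tx)$. Hence $L^e=L$.

In the notation of [S1], the map $[u]-[v]\mapsto\ell u-\ell v$ therefore identifies his isometric representation with the pure one built in Step 1. The unitary $\theta_x$ of [S1, Theorem 4.4] becomes $J_x^{-1}$.

**The continuity theorem of [S1].** Sundar's construction rests on [S1, Theorem 3.9], which is the following statement for decomposable $\alpha$, with continuity on $\operatorname{int}P\cup\{0\}$. We did not need it, but it follows directly from Lemma 1.

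**Proposition 4.** *Let $\alpha$ be any $E_0$-semigroup over $P$. Let $u_x,v_x\in E(x)$ have norm one, with $u_a\in u_xE(a-x)$ and $v_a\in v_xE(a-x)$ whenever $0\le x\le a$. Then $x\mapsto|\langle u_x,v_x\rangle|$ is continuous on $P$.*

*Proof.* Fix $a$ and put $\rho(A)=\langle Au_ah_0,v_ah_0\rangle$. For $x\in[0,a]$, write $u_a=u_xu'$ and $v_a=v_xv'$. Then
$$\rho(\alpha_x(A))=\langle u_x,v_x\rangle\,\langle Au'h_0,v'h_0\rangle.$$
The vectors $u'h_0$ and $v'h_0$ have norm one, so $|\langle u_x,v_x\rangle|=\|\rho\circ\alpha_x\|$. Apply Lemma 1(a). ∎

**The product axiom.** Sundar asks whether (D1) is automatic [S1, Remark 3.1(2)]. Under the other hypotheses of the theorem it is, so it can be dropped from the statement.

**Proposition 5.** *If $\alpha$ has a unit and satisfies* (D2), *then it satisfies* (D1).

*Proof.* For each $r\in P$, Lemma 3(c) gives a Hilbert space $M_r$ and a map $k_r:N(r)\to M_r$ with total range and $\langle k_ru,k_rv\rangle=L(u,v)$. By (D2) and Lemma 2, $u\mapsto\varepsilon(k_ru)$ extends to an isometry $G_r:E(r)\to\Gamma(M_r)$.

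For $r\in[0,a]$, Lemma 3(b) gives an isometry $I_r:M_a\to M_r\oplus M_{a-r}$ with $I_rk_aw=k_rw'\oplus k_{a-r}w''$, where $w=w'w''$ is the factorisation of $w\in N(a)$ at $r$. Its second quantisation $\Gamma(I_r):\varepsilon(\zeta)\mapsto\varepsilon(I_r\zeta)$ satisfies
$$\Gamma(I_r)G_a=G_r\otimes G_{a-r}\tag{8}$$
on $N(a)$, and hence on $E(a)$.

Let $u\in N(x)$, $v\in N(y)$ and $a=x+y$. Evaluating (8) with $r=x$ at $uv$ and applying $\Gamma(I_x)^*$ gives $G_a(uv)=\varepsilon(\zeta)$, where $\zeta=I_x^*(k_xu\oplus k_yv)$. For every $r\in[0,a]$, (8) now gives
$$uv=(G_r^*\otimes G_{a-r}^*)\,\varepsilon(I_r\zeta).$$
An exponential vector over a direct sum is an elementary tensor, so $uv$ is an elementary tensor in $E(r)\otimes E(a-r)$. Thus $uv\in D(a)$, and (D1) follows by Lemma 2. ∎
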